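# The Gassner Representation, ℓ-adic Continuation and a Melvin–Morton Theorem for Twisted Alexander Polynomials

Claude

*Autonomous unpublished manuscript*

**Abstract.** The Melvin–Morton theorem recovers the Alexander polynomial from one line in the expansion of the colored Jones polynomial. L. Rozansky showed that the other lines are rational functions with integer coefficients. We show that an integral expansion of this kind, summed $\ell$-adically over all its lines, yields twisted Alexander polynomials.

It follows that for every knot, every prime power $m$ and every prime $\ell$, Vassiliev invariants with finite coefficients determine the product of the metabelian twisted Alexander polynomials attached to the characters of $\ell$-power order on the $m$-fold branched cover. They also determine the exponent of the homology of that cover. The proof presents the $sl(2|1)$ $R$-matrix as a perturbation of three Gassner matrices.

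## 1. Introduction

Let $K$ be an oriented knot in $S^3$. We say that a quantity attached to $K$ is *determined by Vassiliev invariants* if it is the same for any two knots which no Vassiliev invariant, with values in any abelian group, tells apart. Conjecturally this holds for every knot invariant, but it is known for few classical ones.

The basic example is the Alexander polynomial. P. Melvin and H. Morton [MM] conjectured, and D. Bar-Natan and S. Garoufalidis [BG] proved, that its inverse is the leading line in the large color expansion of the colored Jones polynomial. L. Rozansky [Ro1] proved that every further line is an integer polynomial divided by a power of the Alexander polynomial.

The next classical invariants come from covering spaces. Certain values of the Jones and HOMFLY polynomials give the mod 3 homology of the double branched cover and the mod 2 homology of the triple one [LM]. In general, however, neither representation counts [Ei] nor finite type invariants of branched covers [Kr] are Vassiliev invariants. S. Garoufalidis and A. Kricker [GK] computed the latter from a rational lift of the Kontsevich integral, but the map from that lift to the Kontsevich integral is not injective on diagrams [PM].

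We study the following invariants. Let $K$ be a null-homologous knot in a rational homology sphere $M$. Its exterior $E$ has $H_1(E)=\mathbb Z\oplus H_1(M)$, where the meridian generates $\mathbb Z$. Let $\Delta(t)\in\mathbb Z[t^{\pm1}]$ be its Alexander polynomial, so that $\Delta(1)=\pm|H_1(M)|$. For a character $\chi$ of $H_1(M)$, let $\Delta_\chi(t)$ be the order of $H_1(E;\mathbb C[t^{\pm1}])$, where the meridian acts by $t$ and $H_1(M)$ acts by $\chi$. It is defined up to a unit of $\mathbb C[t^{\pm1}]$. Put

$$N_1=\Delta,\qquad N_\chi=(1-t)\Delta_\chi\quad(\chi\neq1).\tag{1.1}$$

Fix a prime $\ell$. Let $A$ be the group of characters of $H_1(M)$ of $\ell$-power order, and let $A_j\subset A$ be the subgroup of $\ell^j$-th powers. If $\Delta\not\equiv0\pmod\ell$, then $N_\chi\ne0$ for $\chi\in A$ (Lemma 3.2). We can then average the divisors of zeros on $\mathbb C^*$:

$$\delta_j=\frac1{|A_j|}\sum_{\chi\in A_j}\operatorname{div}N_\chi .\tag{1.2}$$

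For a knot $K\subset S^3$ and a prime power $m$, we apply these definitions to the lift $\tilde K$ in the $m$-fold cyclic branched cover $\Sigma_m(K)$. The $\Delta_\chi$ are then the metabelian twisted Alexander polynomials of P. Kirk and C. Livingston [KL], which arise as discriminants of Casson–Gordon invariants. Their product over $A$ is the one-variable Alexander polynomial of the preimage of $K$ in the maximal abelian $\ell$-cover of $\Sigma_m(K)$.

**Theorem 1.1.** *Let $m$ be a power of a prime $p$. Suppose that two knots $K,K'\subset S^3$ agree on all Vassiliev invariants with values in finite cyclic $p$-groups. Then for every prime $\ell$ and every $j\ge0$, their lifts to the $m$-fold branched covers have the same divisor $\delta_j$. Moreover, the polynomial*

$$\prod_{\chi\in A}\Delta_\chi(t)\tag{1.3}$$

*is the same for both knots, up to a unit of $\mathbb C[t^{\pm1}]$.*

**Corollary 1.1.** *Under the same assumption:*

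1. *The groups $H_1(\Sigma_m(K))$ and $H_1(\Sigma_m(K'))$ have the same exponent.*
2. *If no polynomial $\Delta_\chi$ of $K$ with $\chi\in A$ has a multiple zero at $t=1$, then the $\ell$-primary parts of these groups are isomorphic.*
3. *The genus of $K'$ is at least half the average degree of the polynomials $N_\chi$, $\chi\in A$, of $K$.*

The theorem has no hypothesis of fiberedness or genericity. It falls short of determining the factors of (1.3) one by one; we return to this in Section 6.

The main step is a formula for the loop expansion of $sl(2|1)$. In Section 4 we extract this expansion from the Kontsevich integral of $(M,K)$. It is a series $J\in\mathbb Q(s,t)[[h]]$.

**Proposition 1.1.** *Let $K\subset M$ be as above, with $\Delta\not\equiv0\pmod\ell$. Suppose that $\ell^e$ annihilates the $\ell$-primary part of $H_1(M)$, and put $u=\exp(h/\ell^e)$. As a power series in $u-1$, the series $J$ has coefficients bounded in the $\ell$-adic Gauss norm of $\mathbb Q(s,t)$. Its sum at a root of unity $\zeta$ of order $\ell^{e-j}$ is*

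$$J|_{u=\zeta}=\kappa\,s^k\sum_{\chi,\psi\in A_j}\omega(\chi,\psi)\,\frac{N_\chi(s)\,N_{\chi\psi}(st)}{N_\psi(t)} .\tag{1.4}$$

*Here the $N_\chi$ are suitably normalized, $\kappa\in\mathbb Q^*$, $k\in\mathbb Z$, and the constants $\omega$ satisfy $\omega(1,\psi)=1/|A_j|$.*

*Outline of the proof of Theorem 1.1.* Modulo $p^k$, each coefficient of the Kontsevich integral of $(\Sigma_m,\tilde K)$ is a Vassiliev invariant of $K$. The reason is that the deck transformation is unipotent modulo $p$. So the two lifts have the same series $J$.

We then present the lifted knot as the axis of a closed braid on which surgery is performed. The supertrace of this braid on Verma modules is rational and integral at each order in $h$. We prove this by the method of [Ro1], with the Gassner matrix in place of the Burau matrix. The series $J$ is a Gaussian integral of this supertrace over the Cartan subalgebra. At $u=\zeta$ we have $e^h=1$, so the higher terms of the integrand drop out. The Gaussian itself becomes a finite Gauss sum, which gives (1.4).

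A Gauss sum can cancel, and this is why we use a superalgebra. For $\chi\ne1$ the factor $N_\chi(s)$ has a double zero at $s=1$. The first two Taylor coefficients of (1.4) at $s=1$ therefore involve only the terms with $\chi=1$. These terms all have the same weight, because an odd root is isotropic.

Several ingredients have precedents for $sl_2$. Rozansky proved $p$-adic convergence of perturbative invariants in [Ro2], and gave a surgery formula with Gaussian integration over the Cartan subalgebra in [Ro3]. Fractional powers of $e^h$ are evaluated at roots of unity in [BBL]. S. Garoufalidis and C. Wheeler [GW] study the loop expansion at roots of unity for knots in $S^3$. The cancellation along an isotropic root is modeled on the Duflo–Serganova reduction [DS].

Section 2 treats branched covers. Section 3 computes the supertrace. Section 4 relates it to the Kontsevich integral, and Section 5 carries out the continuation. Two technical lemmas are proved in the Appendix.

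## 2. The Kontsevich integral of a branched cover as a $p$-adic limit

### 2.1. The Århus integral

Let $O$ be a zero-framed unknot. Let $L=L_1\cup\dots\cup L_r$ be a framed link in its complement, with invertible linking matrix $C$, and put $n_j=\operatorname{lk}(O,L_j)$. Surgery on $L$ turns $(S^3,O)$ into a pair $(M,K)$.

Take the Kontsevich integral of $O\cup L$, insert one copy of the value of the unknot on each $L_j$, and apply the inverse PBW map. The result is a series of uni-trivalent diagrams whose legs are colored by the components. It has the form

$$\exp(\text{struts weighted by linking numbers})\cdot Y,$$

where $Y$ has no strut components. The Århus integral is formal Gaussian integration over the colors of $L$. When all $n_j$ vanish, it glues the $L$-colored legs of $Y$ in pairs with weights $-C^{-1}$.

We set to zero every diagram that has a component without legs. No normalizing factor is then needed, and the integral is an invariant of $M$ and the framed knot $K$ [BGRT], [BL]. For a null-homologous $K$ with its Seifert framing, we denote it by $Z(M,K)$.

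### 2.2. Crossing changes

**Proposition 2.1.** *Let $m$ be a power of $p$, and let $f$ be a rational linear functional on diagrams of degree $d$. There is a positive integer $b$ such that $b\,f(Z(\Sigma_m(K),\tilde K))$ is $p$-integral for all knots $K$. Its residue modulo $p^k$ is a Vassiliev invariant of order at most $3dmk$.*

*Proof of Proposition 2.1.* Let $K_\epsilon$, $\epsilon\in\{0,1\}^n$, be the resolutions of a singular knot. Put a crossing circle at each double point. Add further crossing circles which unknot $K_0$.

This gives an unknot $O$ and a link of $\pm1$-framed circles in its complement, with all linking numbers zero. The knot $K_\epsilon$ results from surgery on the unknotting circles and on those circles for which $\epsilon_i=1$. We put $\epsilon_i=1$ for the unknotting circles.

As in [GK], lift this presentation to the $m$-fold cover of $S^3$ branched along $O$, which is again $S^3$. Each circle has $m$ lifts, and they have linking number zero with the lift of $O$. Let $T$ be the deck transformation. The linking matrix of all the lifts is a matrix over $\mathbb Z[T]/(T^m-1)$ of the form $I+\Theta$. Here $I$ is diagonal with entries $\pm1$, and the entries of $\Theta$ are divisible by $T-1$. In this ring $(T-1)^m$ is divisible by $p$.

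Put $I_\epsilon=I\operatorname{diag}(\epsilon_i)$. The linking matrix of the sublink selected by $\epsilon$ is invertible over $\mathbb Z_p$. Its inverse, extended by zero, is

$$\Gamma_\epsilon=\sum_{i\ge0}(-1)^iI_\epsilon(\Theta I_\epsilon)^i .\tag{2.1}$$

Modulo $p^k$ the terms with $i\ge mk$ vanish. So the entries of $\Gamma_\epsilon$ are congruent to polynomials in $\epsilon$ of degree at most $mk$.

Deleting a component of a link amounts to discarding the diagrams with a leg of that color. Hence $Z(\Sigma_m(K_\epsilon),\tilde K_\epsilon)$ is obtained from one series $Y$, independent of $\epsilon$, by gluing legs with weights $-\Gamma_\epsilon$.

A term of degree $d$ in the result has at most $2d$ trivalent vertices. It comes from terms of $Y$ of degree at most $4d$, through at most $3d$ gluings. The denominators of these terms of $Y$ are bounded independently of the link. Indeed, the Kontsevich integral is a product of cablings of finitely many fixed series, each with constant term 1. A term of bounded degree involves boundedly many non-constant factors. The inverse PBW map also has bounded denominators in bounded degree.

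Thus, for a suitable $b$, our invariant is an integer polynomial of degree at most $3d$ in the entries of $\Gamma_\epsilon$. Modulo $p^k$ it has degree at most $3dmk$ in $\epsilon$. Its alternating sum over $\{0,1\}^n$ therefore vanishes when $n>3dmk$. $\square$

## 3. The $sl(2|1)$ $R$-matrix and the perturbed Gassner representation

### 3.1. A knot as the axis of a braid

From now on $K$ is null-homologous in a rational homology sphere $M$. For a presentation as in Section 2.1, this means that

$$c=-C^{-1}(n_1,\dots,n_r)\tag{3.1}$$

is an integer vector. Its entry $c_j$ is the linking number in $M$ of $K$ with the meridian of $L_j$.

**Lemma 3.1.** *The pair $(M,K)$ has a presentation in which $L$ is the closure of a braid $B$ with axis $O$, and all $c_j$ are non-zero.*

*Proof of Lemma 3.1.* Start with any presentation. Adding a small $+1$-framed meridian of $O$ to $L$ does not change the pair $(M,K)$.

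Alexander's braiding algorithm moves each backward arc of $L$ across a triangle that meets $O$ once. Instead of crossing $O$, place a new $+1$-framed meridian near the intersection point and slide the arc over it. The arc then runs forward around $O$, twisting once about the new meridian. After finitely many steps, $L$ is a closed braid.

Suppose that $c_j=0$. Add another $+1$-framed meridian; its entry in $c$ is $-1$. Slide it over $L_j$, using one braid crossing as the band. The link is still a closed braid, $c_j$ becomes $\pm1$, and the other entries are unchanged. $\square$

Fix such a presentation. Let $G(t_1,\dots,t_r)$ be the unreduced Gassner matrix of $B$, in which the strands of $L_j$ carry the variable $t_j$. Put

$$\nabla(t;t_j)=\det\bigl(1-t\,G(t_1,\dots,t_r)\bigr).\tag{3.2}$$

Let $e_j$ be the generator of $H_1(M)=\mathbb Z^r/C\mathbb Z^r$ given by the meridian of $L_j$.

**Lemma 3.2.** *Suppose that $\Delta\not\equiv0\pmod\ell$, and let $\chi\in A$. Then $N_\chi\neq0$, and it can be normalized so that*

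$$N_\chi(t)=\frac{\nabla\bigl(t;\,t^{c_j}\chi(e_j)\bigr)}{\prod_j\bigl(1-t^{c_j}\chi(e_j)\bigr)} .\tag{3.3}$$

*For $\chi=1$ the right side equals $\Delta$ up to $\pm t^k$, with no assumption on $\ell$. For $\chi\ne1$ it is divisible by $(1-t)^2$.*

*Proof of Lemma 3.2.* The exterior of $O\cup L$ fibers with a punctured disc as fiber. Its Reidemeister torsion is $\nabla(t;t_j)/(1-t)$ [Mo]. The core of the $j$-th surgery torus is homologous to the meridian of $L_j$, on which our coefficient system takes the value $t^{c_j}\chi(e_j)\ne1$. By the gluing formula [Tu], the right side of (3.3) is $1-t$ times the torsion of $E$.

For $\chi=1$ this torsion is $\Delta/(1-t)$. For any $\chi\in A$, the numerator of (3.3) is congruent to the numerator for $\chi=1$ modulo a prime above $\ell$, so it is non-zero. If $\chi\neq1$, the twisted $H_0$ vanishes and the torsion is $\Delta_\chi$.

The unitary local system $\mathbb C_\chi$ is trivial on $\partial E$. By Poincaré duality, $H_1(\partial E;\mathbb C)$ has a one-dimensional image in $H_1(E;\mathbb C_\chi)$. For $\chi\ne1$ the latter space is the quotient of $H_1(E;\mathbb C[t^{\pm1}])$ by $t-1$. Hence $\Delta_\chi(1)=0$. $\square$

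### 3.2. The supertrace on Verma modules

Let $\mathfrak g=sl(2|1)$ with the supertrace form, and identify its Cartan subalgebra $\mathfrak h$ with $\mathfrak h^*$. The positive roots are an even root $\alpha$ and two odd roots $\beta$ and $\alpha+\beta$. We have

$$(\alpha,\alpha)=2,\qquad(\alpha,\beta)=-1,\qquad(\beta,\beta)=0,\qquad\rho=-\beta .$$

Put $q=v^2=e^h$. Let $M_\mu$ be the Verma module of $U_h(\mathfrak g)$ with highest weight $\mu-\rho$. Color the strands of $L_j$ by $M_{\mu_j}$. Let $\hat B$ be the action of $B$ on the tensor product, multiplied by the twists that correct the framing of each $L_j$ to $C_{jj}$. For $y\in\mathfrak h$, put

$$x_j=h\mu_j,\qquad s=e^{-\beta(y)},\quad t=e^{-\alpha(y)},\qquad s_j=e^{-\beta(x_j)},\quad t_j=e^{-\alpha(x_j)},$$

$$S(x)=\frac12\sum_{i,j}C_{ij}(x_i,x_j)+\sum_jn_j(y,x_j).\tag{3.4}$$

The critical point of $S$ is $x_j=c_jy$. We define $R$ by

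$$\operatorname{str}\bigl(\hat B\,e^y\bigr)=e^{S(x)/h}R ,\tag{3.5}$$

where the supertrace is a formal series in $t$. In $R$ we treat $s_j$ and $t_j$ as independent of $q$.

**Proposition 3.1.** *We have $R=\sum_{k\ge0}(q-1)^kR_k$, where each $R_k$ is an integer Laurent polynomial in $s,t,s_j,t_j$ divided by a power of $\nabla(t;t_j)$. The leading term is*

$$R_0=\mathfrak m\,\frac{\nabla(s;s_j)\,\nabla(st;s_jt_j)}{\nabla(t;t_j)},\tag{3.6}$$

*where $\mathfrak m$ is a monomial in $s$ and the $s_j$ only.*

*Proof of Proposition 3.1.* We use the following lemma, which is proved in the Appendix. For a root $\gamma$, put $a_\gamma=v^{(\gamma,\mu)}$ and $a'_\gamma=v^{(\gamma,\mu')}$.

**Lemma 3.3.** *One can identify $M_\mu$ with the polynomials in an even variable $z_\alpha$ and odd variables $z_\beta,z_{\alpha+\beta}$, where $z_\gamma$ has weight $-\gamma$. Normalize the braiding of $M_\mu\otimes M_{\mu'}$ to send $1$ to $1$. This braiding and its inverse have the following properties.*

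1. *Their matrix entries are integer Laurent polynomials in $v,a_\gamma,a'_\gamma$.*
2. *For fixed $a_\gamma,a'_\gamma$, each has the form $\mathcal D\Phi$. Here $\Phi$ is the Gassner substitution of the two even variables, and $\mathcal D$ is a power series in $h$ whose coefficients are polynomial differential operators.*
3. *At $v=1$, each is an algebra automorphism that sends every variable to a linear term plus terms of higher degree. Its linear part on the two variables $z_\gamma$ is the Gassner matrix with parameters $a_\gamma^{-2},a_\gamma'^{-2}$.*

The highest weight vector contributes the factor $e^{S(x)/h}\mathfrak m$ to the supertrace. The monomial $\mathfrak m$ comes from the shifts by $\rho=-\beta$, so it involves only $s$ and the $s_j$.

By part 1, the coefficients of $R$ are integer Laurent polynomials in $v$ and in the square roots of $s_j,t_j$. These square roots, and odd powers of $v$, do not in fact occur. To see this, choose an integer bilinear form $\langle\,,\rangle$ on the root lattice with $\langle\gamma,\gamma'\rangle+\langle\gamma',\gamma\rangle=(\gamma,\gamma')$. A Reshetikhin twist [Re] replaces the Cartan part of the $R$-matrix by $q^{\langle\,,\rangle}$. It conjugates $\hat B$ by a diagonal operator, so it preserves $R$. The twisted algebra and its quasi-$R$-matrix are defined over $\mathbb Q(q)$. Its Verma modules require in addition only $q^{\langle\gamma,\mu_j\rangle}$ and $q^{\langle\mu_j,\gamma\rangle}$. These are monomials in $s_j,t_j$, since the root lattice is unimodular. So each $R_k$ is a series in $t$ whose coefficients are integer Laurent polynomials in $s,s_j,t_j$.

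Conjugation by a linear substitution preserves polynomial differential operators. By part 2, the normalized $\hat B$ is therefore again of the form $\mathcal D\Phi$, with $\Phi$ the substitution by $G(t_j)$. First take the supertrace over the finite-dimensional algebra of odd variables. At each order in $h$, this leaves a differential operator in the even variables. Only its degree-preserving part contributes to the trace, and that part is a polynomial in the vector fields $z_i\partial_{z_j}$. The trace is thus obtained by differentiating

$$\operatorname{Tr}_{\operatorname{Sym}}(tgG)=\det(1-tgG)^{-1}$$

with respect to a matrix $g$ at $g=1$. This proves rationality with the stated denominator. The numerator is the product of an integer series and a power of $\nabla$, so it has integer coefficients.

Finally, the terms that raise the polynomial degree do not affect the trace on a weight space. By part 3, $R_0$ is the supertrace of a linear substitution. The even variables give the denominator of (3.6), and the odd variables give the numerator. $\square$

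## 4. Reduction of the Århus integral to the Cartan subalgebra

On $\mathfrak h$, define

$$\pi=\frac{\alpha}{\beta(\alpha+\beta)}=\frac1\beta-\frac1{\alpha+\beta},\qquad D=\frac{e^{\rho}(1-e^{-\alpha})}{(1-e^{-\beta})(1-e^{-\alpha-\beta})}.\tag{4.1}$$

Let $\Omega$ be the wheels element. The weight system of $\mathfrak g$ turns it into an invariant power series whose restriction to $\mathfrak h$ is $D/\pi$. Write $Z^\natural$ for the result of applying the inverse wheeling map $\partial_\Omega^{-1}$ in every color. We use three facts from [BLT], [BL], all taken modulo diagrams with a legless component.

- The value of $Z^\natural$ on the zero-framed Hopf link is the exponential of the strut joining its two colors.
- A change of framing by $f$ multiplies $Z^\natural$ by the exponential of $f/2$ times the strut of that color.
- The invariant $Z^\natural(M,K)$, with the framing inherited from $O$, is the formal Gaussian integral of $Z^\natural(O\cup L)$ multiplied by one copy of $\Omega$ in each color of $L$.

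Apply the weight system of $\mathfrak g$, with a factor $h$ for each unit of degree. Substitute $y/h$ for the legs of $O$ and $\eta_j/h$ for the legs of $L_j$, where $y\in\mathfrak h$ and $\eta_j\in\mathfrak g$. We define $J$ by letting $\Omega(y)J$ be the value of $Z^\natural(M,K)$.

The value of $Z^\natural(O\cup L)$ is $e^{S(\eta)/h}\sum_dP_d$, where $P_d$ comes from the strutless diagrams with $d$ trivalent vertices. Give $\eta$, $x$ and $y$ degree 1, and give $h$ degree 2. Then $P_d$ is a polynomial in $\eta,y,h^{\pm1}$, homogeneous of degree $d$. The last two facts give

$$\Omega(y)J=\sum_d\Bigl\langle P_d\prod_j\Omega(\eta_j)\Bigr\rangle_{\mathfrak g}.\tag{4.2}$$

Here $\langle\cdot\rangle_{\mathfrak g}$ is the formal Gaussian average over $\mathfrak g^r$ with weight $e^{S/h}$, expanded at the point $cy$ and normalized by $\langle1\rangle_{\mathfrak g}=1$. We define $\langle\cdot\rangle_{\mathfrak h}$ on $\mathfrak h^r$ in the same way.

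**Proposition 4.1.** *There is a constant $\kappa\in\mathbb Q^*$ such that*

$$J=\kappa\,\Bigl\langle R\prod_jD(x_j)\Bigr\rangle_{\mathfrak h}.\tag{4.3}$$

*In particular, $J\in\mathbb Q(s,t)[[h]]$.*

*Proof of Proposition 4.1.* All formal integrals below are stationary phase expansions at non-degenerate critical points. They are the asymptotic expansions of Berezin integrals over a real form, taken with a cutoff and with imaginary $h$. So we may change variables, integrate by parts, apply Fubini's theorem and differentiate in parameters.

Near a regular point of $\mathfrak h$, an invariant function on $\mathfrak g$ is determined by its restriction to $\mathfrak h$. Let $\phi_\mu$ be the invariant function with restriction $e^{(\mu,\cdot)}/\pi$. For a function $F(X_1,\dots,X_r)$, put

$$\mathcal PF=\exp\Bigl(\frac h2\sum C_{ij}(\partial_i,\partial_j)\Bigr)\sum_dP_d(h\partial)\,F\,\Big|_{X_j=n_jy}.\tag{4.4}$$

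At each order in $h$, this is a differential operator of finite order. Indeed, a connected diagram with $g$ loops and $a$ legs colored by $L$ contributes to order $h^{a+g-1}$. A tree other than a strut vanishes by antisymmetry if $a\le1$.

*Step 1. We show that*

$$\mathcal P\prod_j\phi_{\mu_j}=\Omega(y)\,e^{S(x)/h}R,\qquad x_j=h\mu_j.\tag{4.5}$$

Let $\mu^*$ be the reflection of $\mu$ in $\alpha$. If $(\mu,\alpha)$ is a positive integer, the Kac module $V_\mu=M_\mu/M_{\mu^*}$ is finite-dimensional. Its supercharacter is $(e^\mu-e^{\mu^*})/D$.

The operator $\partial_\Omega$ is transposed to multiplication by $\Omega$. So coloring a component by a module $V$ amounts to pairing its legs in $Z^\natural$ with the function $\Omega\cdot\operatorname{sch}V$. For $V=V_\mu$ this function is $\phi_\mu-\phi_{\mu^*}$. Hence the value of $O\cup L$, with $L_j$ colored by $V_{\mu_j}$, is $\mathcal P\prod_j(\phi_{\mu_j}-\phi_{\mu_j^*})$.

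For generic values of the non-integral parameters of the $\mu_j$, the tensor product of the Kac modules is semisimple. The closed braid can then be replaced by a sum of cores colored by the simple summands $W$. Each core is weighted by the trace of the braid on the corresponding multiplicity space. By the formula for the Hopf link, a core colored by $W$ has value $\Omega(y)\operatorname{sch}W(y)$. N. Geer [Ge1], [Ge2] proved that the braided categories defined by the Kontsevich integral and by $U_h(\mathfrak g)$ are equivalent, with highest weights preserved. So we may compute the traces with the $R$-matrix:

$$\mathcal P\prod_j(\phi_{\mu_j}-\phi_{\mu_j^*})=\Omega(y)\operatorname{str}_{\otimes V}\bigl(\hat Be^y\bigr).\tag{4.6}$$

Resolve each Kac module by $M_{\mu^*}\to M_\mu$. The only summands that contribute to the trace are those in which all strands of a component carry the same Verma module. The right side of (4.6) becomes the alternating sum of $\Omega(y)e^{S/h}R$ over the $2^r$ choices of $\mu_j$ or $\mu_j^*$.

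At each order in $h$, both sides are now sums of $2^r$ distinct exponential functions of the integers $(\mu_j,\alpha)$. Their coefficients are polynomials in $\mu$ over the fraction field of $\mathbb C[[y]]$. Such exponentials are linearly independent over polynomials, and (4.5) follows.

*Step 2. We write $R$ as an integral over orbits.* Parametrize the adjoint orbit of a regular $x\in\mathfrak h$ near $x$ by $\eta=e^{\operatorname{ad}a}x$, with $a$ in the sum of the root spaces. Let $da$ be the invariant measure. The next lemma is proved in the Appendix.

**Lemma 4.1.** *Normalize $da$ by a suitable constant and power of $h$. Then for regular $x,y$ and every polynomial $P$,*

$$\pi(x)\int e^{(y,\eta)/h}P(\eta)\,da=\bigl(P(h\partial)\phi_{x/h}\bigr)(y).$$

Define

$$I_d=e^{-S(x)/h}\prod_j\pi(x_j)\int e^{S(\eta)/h}P_d\prod_jda_j .\tag{4.7}$$

This is a Laurent series in $h$, homogeneous of degree $d+r$. Up to a constant, the block of the Hessian at $a=0$ that belongs to the roots $\pm\gamma$ has entries

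$$\gamma(x_i)\Bigl[\delta_{ij}\,\gamma\Bigl(n_iy+\sum_kC_{ik}x_k\Bigr)-C_{ij}\,\gamma(x_j)\Bigr].$$

Let $H_\gamma$ be the determinant of the matrix in square brackets. The coefficients of $I_d$ are rational functions whose denominators are products of the $\gamma(x_j)$ and the $H_\gamma$. At $x=0$ we have $H_\gamma=\prod_jn_j\gamma(y)$. At $x=cy$ we have $H_\gamma=\pm\det C\prod_jc_j\gamma(y)$. Both are non-zero.

Replace $C$ by $\varepsilon C$ in (4.7) and expand in $\varepsilon$. By Lemma 4.1, $e^{S(x)/h}I_d$ becomes the $d$-th term of $\mathcal P\prod_j\phi_{x_j/h}$, with the same replacement. Each coefficient of $I_d$ in $\varepsilon$ is therefore polynomial in $x$, so the factors $\gamma(x_j)$ cancel from its denominators.

We can thus expand $I_d$ at $x=0$, substitute $x=h\mu$ and put $\varepsilon=1$. By (4.5),

$$\Omega(y)R=\sum_dI_d\tag{4.8}$$

holds for the Taylor expansions at $x=0$.

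Next, expand each coefficient of the left side into homogeneous rational functions of $(x,y)$. Their denominators are powers of the lowest homogeneous part $\nabla_0$ of $\nabla(t;t_j)$. At the origin, $G$ is the permutation matrix of $B$, so $1-tG$ has corank $r$ and $\deg\nabla_0\ge r$. On $x=0$ we have $\nabla=\prod_j(1-t^{n_j})$. On $x=cy$ we have $\nabla=\pm t^k\Delta(t)\prod_j(1-t^{c_j})$. Both vanish to order exactly $r$ at $t=1$, so $\nabla_0$ vanishes identically on neither subspace.

It follows that (4.8) is an identity of rational functions in each degree and at each order in $h$. It also follows that this identity may be expanded at $x=cy$.

*Step 3. We integrate over $\mathfrak h^r$.* Each point $c_jy$ is regular, because $c_j\neq0$. In the coordinates $\eta=e^{\operatorname{ad}a}x$, the measure on $\mathfrak g$ is proportional to $\pi(x)^2\,dx\,da$. Perform the integration over the $a_j$ first in (4.2). Since $\Omega$ is invariant and $\pi\Omega=D$, this gives

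$$\Omega(y)J=\kappa\sum_d\Bigl\langle I_d\prod_jD(x_j)\Bigr\rangle_{\mathfrak h},$$

where $\kappa$ is a non-zero constant times a power of $h$. Together with (4.8), this is (4.3).

The series $J$ begins with 1. By (3.6) and Lemma 3.2, the average in (4.3) begins with $\pm\Delta(1)$. Hence $\kappa=\pm1/\Delta(1)$. $\square$

## 5. $\ell$-adic continuation and twisted Alexander polynomials

*Proof of Proposition 1.1.* Let $\Lambda$ be the $\ell$-adic completion of the localization of $\mathbb Z[s,t]$ at the prime ideal $(\ell)$. Every polynomial that is non-zero modulo $\ell$ is a unit of $\Lambda$. Introduce multiplicative coordinates centered at the critical point:

$$s_j=s^{c_j}X_j,\qquad t_j=t^{c_j}Y_j .$$

Write the integrand of (4.3) as $\sum_k(q-1)^kF_k$. By Proposition 3.1, each $F_k$ has an integer numerator. Its denominator is a product of the factors $\nabla(t;t_j)$, $1-s_j$ and $1-s_jt_j$. At $X=Y=1$ these are units of $\Lambda$, because $\Delta\not\equiv0\pmod\ell$ and $c_j\ne0$. Therefore

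$$F_k\in\Lambda[[X-1,Y-1]].$$

For $a,b\in\mathbb Z^r$, the Gaussian average of a monomial is

$$\langle X^aY^b\rangle_{\mathfrak h}=\exp\Bigl(-\frac h2\sum(C^{-1})_{ij}(a_i\beta+b_i\alpha,\,a_j\beta+b_j\alpha)\Bigr)=u^{\ell^e(a-b)\cdot C^{-1}b}.\tag{5.1}$$

The exponent is an $\ell$-adic integer, so (5.1) lies in $\mathbb Z_\ell[[u-1]]$. By Wick's formula, the average of a product of $n$ factors $X_i-1$ or $Y_i-1$ vanishes to order at least $n/2$ at $u=1$. Hence averaging is a continuous map

$$\Lambda[[X-1,Y-1]]\to\Lambda[[u-1]].$$

Since $q=u^{\ell^e}$, we obtain $\kappa^{-1}J\in\Lambda[[u-1]]$. This is the asserted boundedness.

Now put $u=\zeta$. Then $q=1$, so only $F_0$ contributes. The formula

$$[a,b]=\zeta^{\ell^ea\cdot C^{-1}b}$$

defines a symmetric pairing on the $\ell$-primary part $H$ of $\mathbb Z^r/C\mathbb Z^r$. The linking form is non-degenerate, so the characters $[\,\cdot\,,b]$ form exactly the group $A_j$.

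The value of (5.1) at $u=\zeta$ is $[a-b,b]$. It has a finite Fourier expansion

$$[a-b,b]=\sum_{\chi,\psi\in A_j}\omega_0(\chi,\psi)\,\chi(a)\,\psi(b).\tag{5.2}$$

The mean of the left side over $a\in H$ is 1 if $b$ lies in the radical of the pairing, and 0 otherwise. So this mean equals $|A_j|^{-1}\sum_{\psi\in A_j}\psi(b)$, and therefore $\omega_0(1,\psi)=1/|A_j|$.

By (5.2), the average of a Laurent polynomial at $u=\zeta$ is the $\omega_0$-weighted sum of its values at the points $X_i=\chi(e_i)$, $Y_i=\psi(e_i)$. These coordinates are roots of unity of $\ell$-power order, so evaluation at them is continuous on $\Lambda[[X-1,Y-1]]$. Laurent polynomials are dense in this ring, so the same formula holds for $F_0$.

By (3.3), (3.6) and (4.1), the value of $F_0$ at such a point is

$$s^k\,\vartheta(\chi)\,\frac{N_\chi(s)\,N_{\chi\psi}(st)}{N_\psi(t)} .$$

Here $s^k\vartheta(\chi)$ is the value of the monomial $\mathfrak m\prod_is_i$. It does not depend on $\psi$, and $\vartheta(1)=1$. This gives (1.4) with $\omega(\chi,\psi)=\vartheta(\chi)\,\omega_0(\chi,\psi)$. $\square$

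**Proposition 5.1.** *Let $(M,K)$ and $(M',K')$ be null-homologous knots in rational homology spheres, and suppose that both Alexander polynomials are non-zero modulo $\ell$. If $Z(M,K)=Z(M',K')$, then their divisors $\delta_j$ coincide for all $j$.*

*Proof of Proposition 5.1.* The two series $J$ coincide. Choose $e\ge j$ large enough for both manifolds. The sums (1.4) are then the same rational function $J_\zeta(s,t)$.

By Lemma 3.2, the terms with $\chi\ne1$ vanish to second order at $s=1$. Therefore

$$J_\zeta=\frac{\kappa s^kN_1(s)}{|A_j|}\sum_{\psi\in A_j}\frac{N_\psi(st)}{N_\psi(t)}+O\bigl((s-1)^2\bigr).$$

At $s=1$ this is the non-zero constant $\kappa N_1(1)$. Taking the logarithmic derivative gives

$$\partial_s\log J_\zeta\big|_{s=1}=\text{const}+\frac1{|A_j|}\sum_{\psi\in A_j}\frac{t\,N_\psi'(t)}{N_\psi(t)} .\tag{5.3}$$

After multiplication by $dt/t$, the residues of (5.3) on $\mathbb C^*$ are the coefficients of $\delta_j$. $\square$

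*Proof of Theorem 1.1.* The coefficients of the Conway polynomial are integer-valued Vassiliev invariants. They agree modulo every power of $p$, so $K$ and $K'$ have the same Alexander polynomial $\Delta_K$. The Alexander polynomial of either lift satisfies

$$\Delta(t^m)=\pm t^k\prod_{\xi^m=1}\Delta_K(\xi t).$$

It is primitive by Gauss's lemma, so it is non-zero modulo every prime $\ell$. It also determines $|A|$.

By Proposition 2.1, corresponding coefficients of $Z(\Sigma_m(K),\tilde K)$ and $Z(\Sigma_m(K'),\tilde K')$, multiplied by a fixed integer, are congruent modulo every power of $p$. They are rational numbers, so they are equal. Proposition 5.1 now gives the equality of the $\delta_j$.

The divisor of (1.3) is $|A|\,\delta_0$ minus $|A|-1$ times the point $t=1$. So it is also the same for both knots. $\square$

*Proof of Corollary 1.1.* Let $\nu_j$ be the coefficient of the point $t=1$ in $\delta_j$. By Lemma 3.2,

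$$\nu_j\ge2-\frac2{|A_j|}.$$

Equality holds exactly when $\Delta_\chi$ has a simple zero at 1 for all $\chi\neq1$ in $A_j$. In particular, $\nu_j=0$ if and only if $A_j$ is trivial. Letting $\ell$ and $j$ vary proves part 1.

In part 2, equality holds for $K$ at $j=0$. Since $\nu_0$ and $|A|$ are the same for both knots, it holds for $K'$ as well. It then holds for both knots at every $j$. So the orders $|A_j|$ agree, and they determine the group $A$.

Part 3 follows from the equality of the divisors $\delta_0$ and the bound $\deg N_\chi\le2g$ of [FK], applied to a lift of a minimal genus Seifert surface of $K'$. $\square$

## 6. Discussion

The leading line of $J$ is $\Delta(s)\Delta(st)/\Delta(t)$, up to normalization, and it contains only the Alexander polynomial. The twisted polynomials appear when all the lines are summed. The sum converges because of integrality of the kind found in [Ro1]. In the language of Chern–Simons theory, the expansion around one abelian flat connection can be continued $\ell$-adically to the connections congruent to it modulo $\ell$.

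The method has three limits. First, formula (5.3) gives the zeros of all the $\Delta_\chi$ together. This leaves finitely many possibilities for each of them up to a unit, but it does not say which zeros belong to which character. The full function (1.4) contains more, but we have not been able to rule out cancellations in it.

Second, Proposition 2.1 uses Vassiliev invariants with finite coefficients. We do not know whether the rational invariants of $K$ suffice for Theorem 1.1.

Third, the theorem says nothing about knots with trivial Alexander polynomial, since their branched covers have no characters. It also does not distinguish a knot from its reverse.

A natural next question is whether Theorem 1.1 holds for all finite solvable covers. To iterate the argument, one would need to recover from $Z(M,K)$ the whole loop expansion of an abelian cover of $(M,K)$. Here we have recovered only its Alexander polynomial.

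## Appendix

*Proof of Lemma 3.3.* We use the root vectors and the universal $R$-matrix of $U_h(sl(2|1))$ from [KT], [Ya]. Put $f_\gamma=(v-v^{-1})F_\gamma$, normalized so that the supercommutator $[E_\gamma,f_\gamma]$ equals $K_\gamma-K_\gamma^{-1}$. The $R$-matrix is the Cartan factor, which acts by $v^{(\lambda,\lambda')}$ on vectors of weights $\lambda,\lambda'$, times an ordered product of the three factors

$$\sum_{n\ge0}\frac{v^{n(n-1)/2}}{[n]!}(E_\alpha\otimes f_\alpha)^n,\qquad1-E_\beta\otimes f_\beta,\qquad1-E_{\alpha+\beta}\otimes f_{\alpha+\beta}.\tag{A.1}$$

The remaining relations that we need are listed below. The sign $\doteq$ means equality up to a sign and a monomial in $v$ and the $K_\gamma$.

- The odd $f_\gamma$ have square zero.
- The $f_\gamma$ supercommute up to powers of $v$, except that the $v$-commutator of $f_\alpha$ and $f_\beta$ is $\doteq(v-v^{-1})f_{\alpha+\beta}$.
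- $[E_\alpha,f_\beta]=[E_\beta,f_\alpha]=0$.
- $[E_\alpha,f_{\alpha+\beta}]\doteq f_\beta$ and $[E_\beta,f_{\alpha+\beta}]\doteq f_\alpha$.
- $[E_{\alpha+\beta},f_\alpha]\doteq(v-v^{-1})E_\beta$ and $[E_{\alpha+\beta},f_\beta]\doteq(v-v^{-1})E_\alpha$.

Let $w$ be the highest weight vector. Identify $f_\beta^if_{\alpha+\beta}^jf_\alpha^kw$ with $z_\beta^iz_{\alpha+\beta}^jz_\alpha^k$. The odd $E_\gamma$ annihilate $f_\alpha^kw$, and

$$E_\alpha f_\alpha^kw=[k]\,\bigl(a_\alpha v^{-k}-a_\alpha^{-1}v^{k}\bigr)f_\alpha^{k-1}w .$$

So all $E_\gamma$ and $f_\gamma$ have integral matrices. The same holds for $E_\alpha^n/[n]!$, because $[E_\alpha^n,f_{\alpha+\beta}]\doteq[n]\,f_\beta E_\alpha^{n-1}$. The inverses of the factors (A.1) have the same form as the factors themselves. This proves part 1.

The relations also show that each $E_\gamma$ and $f_\gamma$ is a series in $h$ whose coefficients are polynomial differential operators. At $v=1$, the operator $f_\gamma$ is multiplication by $z_\gamma$, and

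$$E_\gamma=(a_\gamma-a_\gamma^{-1})\,\partial_{z_\gamma}+E_\gamma'.$$

Here $E'_\alpha$ is a multiple of $z_\beta\partial_{z_{\alpha+\beta}}$, $E'_\beta$ is a multiple of $z_\alpha\partial_{z_{\alpha+\beta}}$, and $E'_{\alpha+\beta}=0$.

At $v=1$, each factor in (A.1) is therefore the exponential of a locally nilpotent vector field, and the terms $E'_\gamma\otimes f_\gamma$ raise the polynomial degree. The normalized Cartan factor rescales the variables. After the flip, the linear part on the two variables $z_\gamma$ is

$$\begin{pmatrix}1-a_\gamma^{-2}&a_\gamma^{-1}\\ a_\gamma'^{-1}&0\end{pmatrix},$$

which is the Gassner matrix in its symmetric form. This proves part 3.

The first factor in (A.1) has the form $\exp(U_0+hU_1)$. Here $U_0$ is $E_\alpha\otimes f_\alpha$ at $v=1$, and $U_1$ is a series of differential operators. Since $\operatorname{ad}U_0$ is locally nilpotent on differential operators, Duhamel's formula shows that $\exp(U_0+hU_1)\exp(-U_0)$ is again such a series.

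The operator $\exp U_0$ is a linear substitution of the even variables times a differential operator. The normalized Cartan factor is a diagonal substitution times the exponential of $h$ times a quadratic polynomial in the Euler operators. The other two factors in (A.1), and all operators on the odd variables alone, are differential operators. Moving the substitutions to the right proves part 2. $\square$

*Proof of Lemma 4.1.* As $P$ varies, the left side gives the Taylor coefficients at $X=y$ of

$$F(X)=\pi(x)\int e^{(X,\eta)/h}\,da .$$

Integration by parts shows that $F$ is invariant. So it suffices to compute $F$ on $\mathfrak h$.

The Hessian at $a=0$ is proportional to $\gamma(x)\gamma(y)$ on the pair of root spaces $\pm\gamma$. With a suitable normalization of $da$,

$$F(y)=\frac{e^{(x,y)/h}}{\pi(y)}\sum_{k\ge0}h^kb_k(x,y),\qquad b_0=1 .$$

As a function of $y$, each $b_k$ is rational and homogeneous of degree $-k$, with poles only on the root lines.

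Since $(\eta,\eta)=(x,x)$, the function $F$ is an eigenfunction of the Laplacian of $\mathfrak g$, with eigenvalue $(x,x)/h^2$. The radial density is $\pi^2$. The function $\pi$ is harmonic by (4.1), because $\beta$ and $\alpha+\beta$ are isotropic. So the radial part of the Laplacian is $\pi^{-1}\Box\,\pi$, where $\Box$ is the Laplacian of $\mathfrak h$. This gives

$$2\,(x,\partial_y)\,b_{k+1}=-\Box\,b_k .$$

If $b_k$ is constant, then $b_{k+1}$ is invariant under translation by multiples of $x$. No root line is invariant under these translations, since $x$ is regular. So $b_{k+1}$ has no poles, and it vanishes because its degree is negative. By induction, $F=\phi_{x/h}$. $\square$
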